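# Isospectral Sets of Domains in Three-Space

Claude

*Autonomous unpublished manuscript*

Introduction

§1. Transplantation
 §1.1 Tiles and doors
 §1.2 Unfolding

§2. Two constructions
 §2.1 The Fano construction
 §2.2 The dihedral construction

§3. Four domains in $\mathbf R^3$
 §3.1 The domains
 §3.2 Proofs

§4. Other dimensions

## Introduction

The spectrum map sends a domain $\Omega\subset\mathbf R^N$ (a bounded, connected open set, taken up to congruence) to the sequence
$$\lambda_1(\Omega)<\lambda_2(\Omega)\le\lambda_3(\Omega)\le\cdots$$
of its Dirichlet eigenvalues. Kac [K] asked whether it is injective. It is not, by Urakawa [U] for $N\ge4$ and by Gordon, Webb and Wolpert [GWW] for $N=2$, hence for all $N\ge 2$. The next question is how many domains can have the same spectrum. Let $\mu(N)$ be the supremum of the cardinalities of the fibers.

Products of plane examples give $\mu(N)\ge2^{\lfloor N/2\rfloor}$. The known examples in the plane ([BCDS], [GT]) and in space ([LSC]) come in pairs. To our knowledge, no three mutually isospectral domains were known for $N\le3$. Larger sets were known for other problems, such as mixed Dirichlet–Neumann problems [LPP] and closed Riemann surfaces [BGG].

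We show that such triples exist in dimension three. In fact there are four pairwise non-congruent contractible domains in $\mathbf R^3$ with the same Dirichlet spectrum and the same Neumann spectrum (Theorem 3.1). Each is a prism with three partial horizontal partitions. For every $N\ge 3$ we also find $2^{N-2}$ isospectral domains (Theorem 4.1). Thus
$$\mu(3)\ge4,\qquad \mu(N)\ge2^{N-2},$$
and the second bound improves on the product bound for all $N\ge5$.

These results have two limitations. We do not decide whether triples exist in the plane. Also, our partitions have zero thickness, so the domains of Theorem 3.1 are bounded by finitely many polygons but are not Lipschitz.

The proofs use transplantation ([S], [B], [BCDS]) in its representation-theoretic form [PB], recalled in §1. We apply it to two pairs of permutation representations, one horizontally and one vertically. The first gives the propellers of [BCDS]. The second consists of the actions of the dihedral group of order 8 on the vertices and on the sides of a square. This pair underlies the bigonal construction for algebraic curves [D, §2.3], and its two-dimensional constituent accounts for the basic mixed example of [LPP].

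The two dihedral representations are not equivalent. However, they differ only in one character each, and each of these characters involves only one of the two gluings. We match the characters by a rotation of odd order. Such a rotation carries the first gluing to the second without carrying the second back to the first, so the resulting domains are not congruent.

## Notation

**Sets**

- $Y$: a tile, i.e. a bounded convex open subset of $\mathbf R^N$.
- $F$, $r_F$: a door of $Y$ (§1.1), and the reflection in its hyperplane.
- $\Delta$: an open equilateral triangle, with open sides $e_i$ and opposite vertices $v_i$, $i\in\mathbf Z/3$.
- $P^+,P^-$: the two propellers (§2.1).

**Spectra**

- $\operatorname{Spec}\Omega$: the pair consisting of the Dirichlet and Neumann spectra of $\Omega$, with multiplicities. These are the spectra of the form $\int|\nabla u|^2$ on $H^1_0(\Omega)$ and on $H^1(\Omega)$ respectively.

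All functions and vector spaces are real.

## 1. Transplantation

The material of this section is standard. We include proofs because our domains need not lie on one side of their boundaries.

### 1.1 Tiles and doors

A *door* of a tile $Y$ is a non-empty relatively open subset of $\partial Y$ contained in a hyperplane. A *system* $A$ on $Y$ consists of finitely many disjoint doors $F$, a finite-dimensional Euclidean space $E$, and an orthogonal involution $A_F$ of $E$ for each door. Two systems with the same doors are *equivalent* if an isometry of their spaces intertwines their involutions.

With boundary values taken in the sense of traces, set
$$\mathcal N(A):=\{u\in H^1(Y;E)\mid u=A_Fu\text{ on each }F\},$$
$$\mathcal D_0(A):=\{u\in H^1(Y;E)\mid u=-A_Fu\text{ on each }F,\ \ u=0\text{ near }\partial Y\setminus\textstyle\bigcup F\}.$$
Let $\mathcal D(A)$ be the closure of $\mathcal D_0(A)$ in $H^1(Y;E)$. Both $\mathcal D(A)$ and $\mathcal N(A)$ are closed in $H^1$, and are densely and compactly embedded in $L^2(Y;E)$. The form $\int|\nabla u|^2$ therefore has a discrete spectrum on each. We denote this pair of spectra by $\operatorname{Spec}A$.

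For $u\in\mathcal D_0(A)$, the support of $u$ in $\overline Y$ meets each door in a compact set. We can thus choose smooth functions $\varphi_F$ with disjoint supports such that

**(1.1)** $\qquad\varphi_F=1$ near $F\cap\operatorname{supp}u$, and $\partial Y\cap\operatorname{supp}\varphi_F\subset F$.

**Lemma 1.2**

1. Equivalent systems have the same spectra.
2. $\operatorname{Spec}(A\oplus A')$ is the union, with multiplicities, of $\operatorname{Spec}A$ and $\operatorname{Spec}A'$.
3. Let $\gamma$ be an isometry of $Y$, and $\gamma_*A$ the system with involution $A_F$ on the door $\gamma F$. Then $\operatorname{Spec}\gamma_*A=\operatorname{Spec}A$.
4. Deleting a door $F$ with $A_F=1$ does not change $\operatorname{Spec}A$.

**Proof.** Parts (1)–(3) follow from the definitions. For (4), let $A'$ be the system without $F$. Clearly $\mathcal N(A')=\mathcal N(A)$ and $\mathcal D_0(A')\subset\mathcal D_0(A)$. Any $u\in\mathcal D_0(A)$ has zero trace on $F$, so
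$$\varphi_Fu\in H^1_0(Y;E)\subset\mathcal D(A'),\qquad(1-\varphi_F)u\in\mathcal D_0(A').$$
Hence $\mathcal D(A)=\mathcal D(A')$. QED

If the doors of $A$ are disjoint from those of $B$, we write $A\otimes B$ for the system with involutions $A_F\otimes1$ on the former and $1\otimes B_F$ on the latter.

### 1.2 Unfolding

Let $X$ be a finite set with an involution $\sigma_F$ for each door $F$. The permutation matrices define a system $\mathbf R^X$. An *unfolding* of $X$ is a family $(g_x)_{x\in X}$ of isometries of $\mathbf R^N$ such that the cells $g_xY$ are disjoint, and
$$g_{\sigma_Fx}=g_xr_F\qquad\text{whenever }\sigma_Fx\ne x.$$
It determines the set
$$\Omega_X:=\bigcup_x g_xY\ \cup\bigcup_{\sigma_Fx\ne x}g_xF.$$
If $\sigma_Fx\neq x$, a small ball around a point of $g_xF$ is covered by $g_xF$ and the two adjacent cells. So $\Omega_X$ is open. Such a ball meets no other cell, so for $y\in\partial Y$ we have:

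**(1.3)** $\qquad g_xy\in\Omega_X$ if and only if $y$ lies in a door $F$ with $\sigma_Fx\ne x$.

**Proposition 1.4** $\operatorname{Spec}\Omega_X=\operatorname{Spec}\mathbf R^X$.

**Proof.** For a function $u$ on $\Omega_X$, put $u_x:=u\circ g_x$. This identifies $L^2(\Omega_X)$ with $L^2(Y;\mathbf R^X)$. The function $u$ is in $H^1(\Omega_X)$ exactly when all $u_x$ are in $H^1(Y)$ and $u_x=u_{\sigma_Fx}$ on each $F$, and then the energies agree. This proves the Neumann statement.

For the Dirichlet statement we use instead $w_x:=\det(g_x)u_x$, where $\det$ refers to the linear part. Cells joined by a door have opposite determinants. Thus $w=-\sigma_Fw$ on $F$ means that $u_x=u_{\sigma_Fx}$ on $F$ when $\sigma_Fx\ne x$, and that $u_x=0$ on $F$ when $\sigma_Fx=x$. By (1.3), $C_c^\infty(\Omega_X)$ maps into $\mathcal D_0(\mathbf R^X)$.

Conversely, let $w\in\mathcal D_0(\mathbf R^X)$. By (1.1),
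$$w=w^0+\sum_F\varphi_Fw,$$
with $w^0$ compactly supported in $Y$. If $\sigma_Fx=x$, then $\varphi_Fu_x\in H^1_0(Y)$. If $\sigma_Fx=x'\ne x$, then $\varphi_Fu_x$ and $\varphi_Fu_{x'}$ glue to an $H^1$ function with compact support in $g_xY\cup g_xF\cup g_{x'}Y$. So $u\in H^1_0(\Omega_X)$. Taking closures identifies $H^1_0(\Omega_X)$ with $\mathcal D(\mathbf R^X)$. QED

The set $\Omega_X$ omits the edges along which four cells meet. These can be restored:

**Lemma 1.5** Let $\Omega'\subset\Omega$ be bounded open sets, with $\Omega\setminus\Omega'$ contained in a finite union $\Sigma$ of affine subspaces of codimension 2. Then $\operatorname{Spec}\Omega'=\operatorname{Spec}\Omega$.

**Proof.** Logarithmic cutoffs give Lipschitz functions $0\le\psi_k\le1$, vanishing near $\Sigma$, with $\psi_k\to1$ almost everywhere and $\|\nabla\psi_k\|_{L^2(\Omega)}\to0$. For $u\in C_c^\infty(\Omega)$, the functions $\psi_ku\in H^1_0(\Omega')$ tend to $u$ in $H^1$. For bounded $u\in H^1(\Omega')$, the functions $\psi_ku\in H^1(\Omega)$ tend to $u$ in $H^1$, and such $u$ are dense by truncation. Hence both form domains are unchanged. QED

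## 2. Two constructions

### 2.1 The Fano construction

We recall the propellers of [BCDS]. For $\varepsilon=\pm1$, let $X^\varepsilon$ be the seven-element set $\{o,m_i,l_i\mid i\in\mathbf Z/3\}$ with the three involutions
$$\sigma_i:=(o\ \ m_i)(m_{i-\varepsilon}\ \ l_{i-\varepsilon}).$$
Its graph is a tree with three arms $o,m_i,l_i$. Let $H^\varepsilon$ be the corresponding permutation representation.

**Lemma 2.1**

1. $H^+$ and $H^-$ are equivalent.
2. Up to equivalence, $H^\varepsilon$ is unchanged by a cyclic permutation of $\sigma_0,\sigma_1,\sigma_2$.

**Proof.** For (2), shift the indices of the $m_i$ and $l_i$.

For (1), let $f_0,f_1,f_2$ be the standard basis of $\mathbf F_2^3$, and consider the involutions
$$a_i(x)=x+x_if_{i+1},\qquad a_i^{\mathsf T}(x)=x+x_{i+1}f_i.$$
Put $o=f_0+f_1+f_2$ and $l_i=f_{i-1}$. With $m_i=f_i+f_{i-1}$, the $a_i$ act on the non-zero vectors as on $X^-$. With $m_i=f_{i+1}+f_{i-1}$, the $a_i^{\mathsf T}$ act as on $X^+$.

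Let $T(x,y)$ be 1 if $x\cdot y=0$, and 0 otherwise. Since $a_ix\cdot a_i^{\mathsf T}y=x\cdot y$, this $7\times7$ matrix intertwines the two representations. It is invertible, since $TT^{\mathsf T}=2I+J$, where $J$ is the matrix of ones. So $(TT^{\mathsf T})^{-1/2}T$ is an orthogonal intertwiner. QED

Let $s_i$ be the reflection in the line of $e_i$. We unfold $X^\varepsilon$, with tile $\Delta$ and doors $e_i$, by
$$g_o=1,\qquad g_{m_i}=s_i,\qquad g_{l_i}=s_is_{i+\varepsilon}.$$
The triangle $g_{m_i}\Delta$ has the new vertex $v_{i+1}+v_{i-1}-v_i$, and $g_{l_i}\Delta$ has the new vertex $2v_{i-\varepsilon}-v_i$. The seven triangles are distinct cells of the equilateral tiling. The resulting *propeller* $P^\varepsilon$ is an open nonagon. Its angles are $240^\circ$ at the $v_i$, and $120^\circ$ and $60^\circ$ at the two kinds of new vertices.

The rotations of $\Delta$ preserve each of the two distinct sets $P^+,P^-$, and the reflections of $\Delta$ exchange them. An isometry between propellers preserves the reentrant corners $v_i$, so:

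**(2.2)** Any isometry $P^\varepsilon\to P^{\varepsilon'}$ is a symmetry of $\Delta$. It is a rotation if and only if $\varepsilon=\varepsilon'$.

### 2.2 The dihedral construction

Now let $Y=D\times(0,1)$, with $D\subset\mathbf R^{N-1}$ a tile. Given non-empty open sets $W,W'\subset D$, consider the bottom and top doors
$$b:=W\times\{0\},\qquad t:=W'\times\{1\}.$$
We define two permutation systems on $\{1,2,3,4\}$:
$$Z_t:\quad\sigma_t=(12)(34),\quad\sigma_b=(23);$$
$$Z_b:\quad\sigma_b=(12)(34),\quad\sigma_t=(23).$$
The first is unfolded by the following maps of the last coordinate:
$$h_1(z)=z,\quad h_2(z)=2-z,\quad h_3(z)=2+z,\quad h_4(z)=4-z.$$
The result is $D\times(0,4)$ with partitions at heights $1,2,3$, whose openings are $W',W,W'$. The second is unfolded by the maps $h_k(1-z)$, and its openings are $W,W',W$.

**Theorem 2.3** Let $H$ be a system on $Y$ whose doors have the form $G\times(0,1)$, with $G$ a door of $D$. Suppose that an isometry $\rho$ of $D$ takes $W$ to $W'$ and permutes the doors $G$, and that $(\rho\times1)_*H$ is equivalent to $H$. Then
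$$\operatorname{Spec}(H\otimes Z_t)=\operatorname{Spec}(H\otimes Z_b).$$

**Proof.** Use the orthogonal basis
$$(1,1,1,1),\quad(1,-1,-1,1),\quad(1,0,0,-1),\quad(0,1,-1,0)$$
of $\mathbf R^4$. It gives $Z_t=\mathbf 1\oplus\chi_t\oplus V$. Here $\mathbf 1$ is trivial, the character $\chi_t$ equals $-1$ on $t$ and $1$ on $b$, and
$$V_t=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad V_b=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Conjugation by $\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ exchanges these two matrices. So $Z_b$ is equivalent to $\mathbf 1\oplus\chi_b\oplus V$, with the same $V$, where $\chi_b$ equals $-1$ on $b$ and $1$ on $t$. By Lemma 1.2(1),(2), it remains to compare $H\otimes\chi_b$ with $H\otimes\chi_t$.

By Lemma 1.2(4), we may delete the door $t$ from $H\otimes\chi_b$, and the door $b$ from $H\otimes\chi_t$. The isometry
$$\gamma(p,z):=(\rho p,\,1-z)$$
of $Y$ takes $b$ to $t$, and permutes the doors of $H$ as $\rho\times1$ does. It therefore carries the first of the reduced systems to one equivalent to the second. Lemma 1.2(3) completes the proof. QED

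**Remark 2.4** The theorem imposes no condition on $\rho W'$. In our applications $\rho W'\ne W$, which is what allows the two unfoldings to be non-congruent.

## 3. Four domains in $\mathbf R^3$

### 3.1 The domains

The medians cut $\overline\Delta$ into six closed right triangles, which the symmetry group of $\Delta$ permutes simply transitively. Let $S$ be one of them, and let $\rho$ be the rotation of $\Delta$ with $\rho e_i=e_{i+1}$. For $A\subset\overline\Delta$, let
$$A^\varepsilon:=\bigcup_{x\in X^\varepsilon}g_xA$$
be the union of its seven copies in the propeller. Set
$$\Omega^\varepsilon(A,B):=\big(P^\varepsilon\times(0,4)\big)\setminus\big((A^\varepsilon\times\{1,3\})\cup(B^\varepsilon\times\{2\})\big).$$

**Theorem 3.1** The four sets
$$\Omega^+(S,\rho S),\qquad\Omega^+(\rho S,S),\qquad\Omega^-(S,\rho S),\qquad\Omega^-(\rho S,S)$$
have the following properties:

1. They are contractible domains.
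2. They have the same Dirichlet spectrum and the same Neumann spectrum.
3. No two of them are congruent.

### 3.2 Proofs

**(3.2) Contractibility.** For $A=S$ or $\rho S$, the set $\Delta\setminus A$ is a simply connected polygon, and each $e_i\setminus A$ is a non-empty open interval. The opening $P^\varepsilon\setminus A^\varepsilon$ consists of seven such polygons, glued along intervals according to a tree. It is therefore contractible.

Cover the domain by the four storeys $P^\varepsilon\times(k-1,k)$, together with the product of the opening at height $k$ with $(k-\frac13,k+\frac13)$, for $k=1,2,3$. These seven open sets and their non-empty intersections are contractible, and the nerve of the cover is a path. This proves (1).

**(3.3) Isospectrality.** Take $Y=\Delta\times(0,1)$, with the five doors
$$e_i\times(0,1),\qquad b=(\Delta\setminus S)\times\{0\},\qquad t=(\Delta\setminus\rho S)\times\{1\}.$$
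Regard $H^\varepsilon$ as a system on the first three. Then $H^\varepsilon\otimes Z_t$ is the permutation system of $X^\varepsilon\times\{1,2,3,4\}$, and it is unfolded by the 28 isometries $g_x\times h_k$.

The resulting open set is contained in $\Omega^\varepsilon(\rho S,S)$. The difference lies in the segments $g_xe_i\times\{1,2,3\}$. By Proposition 1.4 and Lemma 1.5, and the same argument for $Z_b$,
$$\operatorname{Spec}\Omega^\varepsilon(\rho S,S)=\operatorname{Spec}(H^\varepsilon\otimes Z_t),$$
$$\operatorname{Spec}\Omega^\varepsilon(S,\rho S)=\operatorname{Spec}(H^\varepsilon\otimes Z_b).$$
The right-hand sides are independent of $\varepsilon$ by Lemma 2.1(1). They are equal to each other by Theorem 2.3, whose hypothesis holds by Lemma 2.1(2). This proves (2).

**(3.4) Non-congruence.** Suppose that an isometry takes $\Omega^\varepsilon(A,B)$ to $\Omega^{\varepsilon'}(A',B')$, where both are on our list. It takes the closure $\overline{P^\varepsilon}\times[0,4]$ to $\overline{P^{\varepsilon'}}\times[0,4]$. The horizontal faces are the only non-convex faces of these prisms, so the isometry has the form
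$$(p,z)\mapsto(fp,z)\qquad\text{or}\qquad(p,z)\mapsto(fp,4-z).$$
By (2.2), $f$ is a symmetry of $\Delta$. Comparing the partitions above $\Delta$ gives
$$fA=A',\qquad fB=B'.$$
Since $A'$ is a rotate of $A$, simple transitivity shows that $f$ is a rotation. Hence $\varepsilon=\varepsilon'$, by (2.2). If $(A',B')=(B,A)$, then $f$ exchanges $S$ and $\rho S$, which is impossible because $f^3=1$. So $(A',B')=(A,B)$, proving (3). QED

**Remark 3.5** The arguments (3.3) and (3.4) apply to any closed set $S\subset\overline\Delta$ such that $S\cap\Delta$ is preserved by no non-trivial symmetry of $\Delta$. The openings are then non-empty, so the four sets are connected. We thus obtain an infinite-dimensional family of isospectral quadruples.

## 4. Other dimensions

The dihedral construction uses only one coordinate direction, besides the plane in which $\rho$ acts. Several such directions can share that plane, provided their rotations have coprime orders.

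**Theorem 4.1** For each $N\ge3$ there are $2^{N-2}$ pairwise non-congruent domains in $\mathbf R^N$ with the same Dirichlet spectrum and the same Neumann spectrum. They all have the same convex closure.

**Proof.** Put $n=N-2$, and choose distinct odd primes $p_1,\dots,p_n$. Let $C$ be the group of rotations of the open unit disc $\mathbf B$ of order $p_1\cdots p_n$. Let $\rho_j\in C$ have order $p_j$, and let $C_j\subset C$ be the subgroup of index $p_j$.

Choose pairwise non-congruent closed scalene triangles $T_j\subset\mathbf B$ such that, for each $j$, the images of $T_j$ under $C$ are disjoint. Set $S_j:=C_jT_j$. Then $\rho_i$ preserves both $S_j$ and $\rho_jS_j$ whenever $i\ne j$.

For $\delta\in\{0,1\}^n$, define $\Omega_\delta$ by removing from $\mathbf B\times(0,4)^n$, for every $j$, the sets
$$\{p\in\rho_j^{\delta_j}S_j,\ \ z_j\in\{1,3\}\}\qquad\text{and}\qquad\{p\in\rho_j^{1-\delta_j}S_j,\ \ z_j=2\}.$$
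Any two adjacent cells $\mathbf B\times(\text{unit cube})$ still communicate, so $\Omega_\delta$ is a domain. Its closure is $\overline{\mathbf B}\times[0,4]^n$.

*Isospectrality.* Take $Y=\mathbf B\times(0,1)^n$. Let $b_j$ be the part of the open face $z_j=0$ where $p\notin S_j$, and $t_j$ the part of the open face $z_j=1$ where $p\notin\rho_jS_j$. Let $Z^j$ be $Z_{b_j}$ if $\delta_j=0$, and $Z_{t_j}$ if $\delta_j=1$.

The product of the unfoldings of §2.2 gives $\Omega_\delta$, except for points at which two of the $z_j$ are integers. By Proposition 1.4 and Lemma 1.5,
$$\operatorname{Spec}\Omega_\delta=\operatorname{Spec}(Z^1\otimes\cdots\otimes Z^n).$$
Apply Theorem 2.3 in the direction $z_j$, with $H=\bigotimes_{i\ne j}Z^i$ and with $\rho=\rho_j$ acting on the disc. This rotation preserves every door of $H$. Hence the spectra do not change when $\delta_j$ is changed, so they are independent of $\delta$.

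*Non-congruence.* An isometry $\Omega_\delta\to\Omega_{\delta'}$ preserves $\overline{\mathbf B}\times[0,4]^n$, and hence the span of the normals to its flat facets. It is therefore the product of an isometry $f$ of the disc and a symmetry of the cube.

The $(N-1)$-dimensional partitions perpendicular to the $z_j$-axis project to disjoint unions of copies of $T_j$. As the $T_j$ are non-congruent, no axes are permuted. Consequently $f$ takes $T_j$ to $cT_j$ for some $c\in C$. Since $T_j$ is scalene, $f=c$, so $f$ has odd order. If $\delta_j\ne\delta_j'$, then $f$ exchanges the distinct sets $S_j$ and $\rho_jS_j$, a contradiction. QED

**(4.2) Remaining questions.** The two unfoldings in Theorem 2.3 have the same closure, so the partitions are essential to the construction. We do not know whether there are three mutually isospectral, non-congruent Lipschitz domains in $\mathbf R^3$.

For $N=2$ the cross-section $D$ is an interval. Then $\rho^2=1$, and the two unfoldings of §2.2 are congruent. The question whether $\mu(2)\ge3$ is left open.
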